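\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\bfseries\centering}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Bifurcation Theorem\\[0.5ex]
for a Model of Nonlinear Resonant Scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
A Kerr oscillator coupled to a transmission line can respond to a single incident wave with three different harmonic states. For small coupling $\gamma$, Shipman and Venakides showed that the frequency intervals on which this happens have at most three endpoints. One interval is born when the nonlinearity $\mu$ is of order $\gamma^4$, and two merge when $\mu$ is of order $\gamma^2$. We give a short, self-contained proof of their theorem. The region of triple solutions lies between two explicit graphs, and one logarithmic derivative shows that the upper graph rises while the lower one rises and then falls. This establishes the bifurcation diagram for every $\gamma>0$. The power laws are read from the formulas for the graphs, and one of their constants is corrected.
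}}

\vspace{3ex}
\hrule
\vspace{1ex}

\section{Introduction of the model and the method}

Oscillators attached to a continuum have long been used to isolate the mechanisms of radiation and resonance. Lamb~\cite{Lamb} derived damping from an oscillator on a string, and Fano~\cite{Fano} traced asymmetric spectral lines to the coupling of a discrete state with a continuum. Miroshnichenko, Mingaleev, Flach, and Kivshar~\cite{MMFK} found that a cubic nonlinearity makes such a resonance bistable in a lattice. Shipman and Venakides~\cite{SV} introduced a continuous model whose harmonic states can be computed exactly:
\begin{equation}\label{system}
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
 iu_t=-u_{xx},\quad x\neq0, & \text{(line)}\\
 i\dot y=\gamma z-\big(u_x(0^+,t)-u_x(0^-,t)\big),\quad y(t)=u(0,t), & \text{(defect)}\\
 i\dot z=E_0z+\gamma y+\lambda|z|^2z. & \text{(resonator)}
\end{array}
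\end{equation}
The system is driven from the left by a wave of amplitude $J$ and frequency~$\omega$, and the strength of the nonlinearity is $\mu=\lambda J^2$. All parameters are positive, and $E_0$ is fixed throughout.

The main theorem of their paper \cite[Theorem~3.1]{SV} describes, for small $\gamma$, how the frequencies with three harmonic states depend on $\mu$. Its proof, the only earlier one we know, fixes $\mu$ and counts the intersections of two implicitly defined plane curves, one of which changes its topology as $\mu$ varies.

Here we fix $\omega$ and solve for $\mu$. There are three states exactly when $\mu$ lies between the critical values $\mu_-(\omega)$ and $\mu_+(\omega)$ of a cubic. This way of locating multiple responses is classical for the Duffing oscillator \cite[\S29]{LL},~\cite{HR} and for Kerr cavities (see the review~\cite{HTK}). Tracking the folds of a response curve in parameter space is also standard~\cite{CHKS,KO}. The reduction to a cubic, its normalization, and the relations at a double root are those of~\cite{SV}; we derive them again below. The new step is the identity~\eqref{key}, which determines the shape of both functions $\mu_\pm$ without any smallness assumption.

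Section~\ref{sec:harmonic} derives the cubic, section~\ref{sec:bif} states and proves the theorem, and section~\ref{sec:discussion} compares the two proofs.

\section{Harmonic solutions and the response cubic}\label{sec:harmonic}

Let $k=\sqrt\omega$. A harmonic scattering solution of \eqref{system} has the form
\[
 z=Ze^{-i\omega t},\qquad
 u=e^{-i\omega t}\begin{cases}Je^{ikx}+(B-J)e^{-ikx},&x\le0,\\ Be^{ikx},&x\ge0.\end{cases}
\]
With $X=\lambda|Z|^2$, the equations for the defect and the resonator become\footnote{The amplitude equations printed in \cite{SV} are those for $\bar B$ and $\bar Z$. This has no effect on~\eqref{cubic}.}
\[
 (\omega+2ik)B=\gamma Z+2ikJ,\qquad (\omega-E_0-X)Z=\gamma B.
\]
Put
\[
 \rho=\omega+4,\qquad \sigma=\omega-E_0-\frac{\gamma^2}{\rho}.
\]
Eliminating $B$ and then taking squared moduli gives
\begin{gather}
 \Big(\sigma-X+\frac{2i\gamma^2}{k\rho}\Big)Z=\frac{2i\gamma J}{k+2i}\,,\label{Z}\\
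 X\Big((X-\sigma)^2+\frac{4\gamma^4}{\omega\rho^2}\Big)=\frac{4\gamma^2\mu}{\rho}\,.\label{cubic}
\end{gather}
Conversely, a real root $X$ of \eqref{cubic} is positive and determines through \eqref{Z} a unique $Z$, which satisfies $\lambda|Z|^2=X$. So harmonic solutions correspond one-to-one to real roots of \eqref{cubic}. As in~\cite{SV}, we call $\omega$ a {\em transition frequency} if \eqref{cubic} has a multiple root.

The function $\sigma$ increases with $\omega$ and vanishes at a point $E_1>E_0$. For $\omega\le E_1$, the left side of \eqref{cubic} has positive derivative on $X>0$, so there is one real root and it is simple. For $\omega>E_1$, set $X=\sigma P$ to obtain
\begin{equation}\label{phi}
 \mu=\frac{\rho\sigma^3}{4\gamma^2}\,\varphi(P),\qquad
 \varphi(P)=P(P-1)^2+\alpha P,\qquad
 \alpha=\frac{4\gamma^4}{\omega\rho^2\sigma^2}\,.
\end{equation}
On $(E_1,\infty)$, $\alpha$ decreases strictly from $\infty$ to $0$. Let $\omega_{12}$ be the frequency at which $\alpha=\frac13$. Since $\partial\varphi/\partial P=3(P-\frac23)^2+\alpha-\frac13$, there is again one real root, and it is simple, when $\omega<\omega_{12}$. For $\omega\ge\omega_{12}$, the critical points of $\varphi$ are
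\[
 P_+=\frac{2-\sqrt{1-3\alpha}}{3}\in\big(\tfrac13,\tfrac23\big],\qquad
 P_-=\frac{2+\sqrt{1-3\alpha}}{3}\in\big[\tfrac23,1\big).
\]
At either of them,
\begin{equation}\label{critical}
 \alpha=(3P-1)(1-P),\qquad \varphi=2P^2(1-P),
\end{equation}
so the corresponding values of $\mu$ are
\begin{equation}\label{mupm}
 \boxed{\ \mu_\pm(\omega)=\frac{\rho\sigma^3}{2\gamma^2}\,P_\pm^2(1-P_\pm)
 =\frac{\gamma^2\sigma}{\omega\rho}\cdot\frac{2P_\pm^2}{3P_\pm-1}\,.\ }
\end{equation}
These two continuous functions have a common value $\mu_*>0$ at $\omega_{12}$. For $\omega>\omega_{12}$ we have $\mu_-<\mu_+$, because $P_+$ is the local maximum point of the cubic and $P_-$ the local minimum point. Hence {\em the transition frequencies are the solutions of $\mu_\pm(\omega)=\mu$. There are three harmonic solutions where $\mu_-(\omega)<\mu<\mu_+(\omega)$, and one at all remaining frequencies.}

\section{Transition frequencies and their bifurcations}\label{sec:bif}

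The constants in the theorem depend only on $E_0$:
\begin{align*}
 C_{12}&=\frac{3\sqrt3}{16}E_0^{3/2}(E_0+4)^2, &
 C'_{12}&=\frac{2\sqrt3+\sqrt{E_0}}{\sqrt{E_0}\,(E_0+4)},\\[0.5ex]
 C_{23}&=2\Big(2+E_0+\sqrt{E_0(E_0+4)}\Big), &
 C'_{23}&=E_0+\sqrt{E_0(E_0+4)}.
\end{align*}

\begin{theorem}\label{thm}
For every $\gamma>0$ there are points $B_{12}=(\omega_{12},\mu_*)$ and $B_{23}=(\omega_{23},\mu^*)$, with $0<\mu_*<\mu^*$, for which the following statements hold.

\smallskip\noindent
{\bfseries 1.}\ For each $\mu>0$ there are at most three transition frequencies. They are listed below, together with the frequencies that admit three harmonic solutions. At all other frequencies there is exactly one solution.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 &\text{transition frequencies}&\text{three solutions}\\\hline
 \mu<\mu_* & \omega_3 & (\omega_3,\infty)\\
 \mu=\mu_* & \omega_{12}=\omega_1=\omega_2<\omega_3 & (\omega_3,\infty)\\
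 \mu_*<\mu<\mu^* & \omega_1<\omega_2<\omega_3 & (\omega_1,\omega_2)\cup(\omega_3,\infty)\\
 \mu=\mu^* & \omega_1<\omega_2=\omega_3=\omega_{23} & (\omega_1,\omega_{23})\cup(\omega_{23},\infty)\\
 \mu>\mu^* & \omega_1 & (\omega_1,\infty)
\end{array}
\]
Each $\omega_i$ is continuous in $\mu$; $\omega_1$ and $\omega_2$ increase, and $\omega_3$ decreases.

\smallskip\noindent
{\bfseries 2.}\ As $\mu\downarrow\mu_*$, both $\omega_1$ and $\omega_2$ tend to $\omega_{12}$. As $\gamma\to0$,
\[
 \frac{\gamma^4}{\mu_*}\to C_{12},\qquad
 \omega_{12}-E_0\sim C'_{12}\gamma^2,\qquad
 \omega_3(\mu_*)\sim\frac{C_{12}}{\gamma^2}.
\]
{\bfseries 3.}\ As $\mu\uparrow\mu^*$, both $\omega_2$ and $\omega_3$ tend to $\omega_{23}$. As $\gamma\to0$,
\[
 \frac{\gamma^2}{\mu^*}\to C_{23},\qquad
 \omega_{23}\to C'_{23},\qquad
 \omega_1(\mu^*)-E_0\sim\frac{3\,\gamma^{4/3}}{\big((E_0+4)\,C_{23}\big)^{1/3}}.
\]
\end{theorem}

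This is Theorem~3.1 of \cite{SV}, with the diagram extended from small $\gamma$ to all $\gamma$, and with one correction. The arXiv version of \cite{SV} gives the last constant as $3/C_{23}^{1/3}$. Its section~3.4 arrives at $27\gamma^4\tau^4\sim C_{23}\big(1+(E_0+4)\tau\big)$, where $\tau\sim(\omega_1-E_0)^{-1}\to\infty$. That relation agrees with our constant; the factor $E_0+4$ is dropped in the line that follows it.

\subsection{The shape of the two graphs}

\begin{prop}\label{prop}
The function $\mu_+$ increases strictly to $\infty$ on $[\omega_{12},\infty)$. There is a frequency $\omega_{23}>\omega_{12}$ such that $\mu_-$ increases strictly on $[\omega_{12},\omega_{23}]$ and decreases strictly to $0$ on $[\omega_{23},\infty)$.
\end{prop}

\begin{proof}
Let $\omega>\omega_{12}$, let primes denote $d/d\omega$, and put
\[
 S=-\frac{\alpha'}{\alpha}=\frac1\omega+\frac2\rho+\frac{2\sigma'}{\sigma}.
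\]
Since $P_\pm$ is a critical point of $\varphi$, the $\omega$-derivative of $\varphi(P_\pm)$ is just $\alpha'P_\pm$. By \eqref{phi} and \eqref{critical},
\[
 \frac{2\mu_\pm'}{\mu_\pm}
 =\frac2\rho+\frac{6\sigma'}{\sigma}-\frac{3P_\pm-1}{P_\pm}\,S
 =\frac{S}{P_\pm}-\frac3\omega-\frac4\rho\,.
\]
In terms of $N=\omega\rho S/(7\omega+12)$, this reads
\begin{equation}\label{key}
 \boxed{\ \frac{\mu_\pm'}{\mu_\pm}=\frac{7\omega+12}{2\omega\rho P_\pm}\,\big(N-P_\pm\big).\ }
\end{equation}
Explicitly,
\begin{gather*}
 N=\frac{5\omega+12}{7\omega+12}+\frac{2\omega+8}{7\omega+12}\,L,\\
 L=\frac{\omega\sigma'}{\sigma}-1
  =\frac{E_0/\omega+\gamma^2/(\omega\rho)+\gamma^2/\rho^2}{1-E_0/\omega-\gamma^2/(\omega\rho)}\,.
\end{gather*}
The numerator of $L$ decreases to $0$, and its denominator $\sigma/\omega$ is positive and increasing. The two fractions in $N$ are positive and strictly decreasing. Therefore $N$ decreases strictly to $\frac57$.

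Now $P_+\le\frac23<\frac57<N$, so $\mu_+'>0$. On the other hand, $P_-$ increases from $\frac23$ to $1$, so $N-P_-$ decreases strictly from a positive value to $-\frac27$. Thus $\mu_-'$ changes sign exactly once, from positive to negative, at a point $\omega_{23}$.

Finally, $P^2(1-P)\ge\frac2{27}$ on $[\frac13,\frac23]$ and $2P^2\le3P-1$ on $[\frac23,1]$. So \eqref{mupm} gives
\begin{equation}\label{bounds}
 \mu_+\ge\frac{\rho\sigma^3}{27\gamma^2},\qquad
 0<\mu_-\le\gamma^2m(\omega),\quad\text{where}\quad m(\omega)=\frac{\omega-E_0}{\omega(\omega+4)},
\end{equation}
and the limits at infinity follow.
\end{proof}

\subsection{Counting the transition frequencies}

Put $\mu^*=\mu_-(\omega_{23})>\mu_*$. By Proposition~\ref{prop}, the two graphs consist of three strictly monotone arcs. The transition frequencies are the values of their continuous inverses,
\[
\begin{array}{ll}
 \omega_1:[\mu_*,\infty)\to[\omega_{12},\infty) & \text{(inverse of $\mu_+$)},\\[0.3ex]
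 \omega_2:[\mu_*,\mu^*]\to[\omega_{12},\omega_{23}] & \text{(inverse of the rising part of $\mu_-$)},\\[0.3ex]
 \omega_3:(0,\mu^*]\to[\omega_{23},\infty) & \text{(inverse of the falling part of $\mu_-$)}.
\end{array}
\]
If $\mu_*<\mu\le\mu^*$, then $\mu_+(\omega_1)=\mu_-(\omega_2)<\mu_+(\omega_2)$, so $\omega_1<\omega_2$. With the criterion $\mu_-<\mu<\mu_+$ for three solutions, this proves part~1 of the theorem and the first sentences of parts~2 and~3.

It remains to let $\gamma\to0$. For any fixed $\delta>0$, we have $\sigma\sim\omega-E_0$ and $\alpha\to0$ uniformly on $\omega\ge E_0+\delta$. Hence $P_-\to1$ there, and \eqref{mupm} yields
\begin{equation}\label{limit}
 \mu_-(\omega)\sim\gamma^2m(\omega)\qquad\text{uniformly for }\omega\ge E_0+\delta.
\end{equation}

\subsection{Asymptotics at the $\omega_1$-$\omega_2$ bifurcation}

At $\omega=\omega_{12}>E_0$, the condition $\alpha=\frac13$ says that $\sigma=2\sqrt3\,\gamma^2/(\rho\sqrt\omega)$. The definition of $\sigma$, and \eqref{mupm} with $P_\pm=\frac23$, give the exact relations
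\[
 \boxed{\ \omega_{12}-E_0=\frac{2\sqrt3+\sqrt{\omega_{12}}}{\sqrt{\omega_{12}}\,(\omega_{12}+4)}\,\gamma^2,\qquad
 \frac{\gamma^4}{\mu_*}=\frac{3\sqrt3}{16}\,\omega_{12}^{3/2}(\omega_{12}+4)^2.\ }
\]
The first shows that $\omega_{12}\to E_0$. Therefore $\omega_{12}-E_0\sim C'_{12}\gamma^2$ and $\gamma^4/\mu_*\to C_{12}$.

Let $\omega_3=\omega_3(\mu_*)$. For small $\gamma$, \eqref{limit} gives $\mu_-(E_0+1)>\mu_*$, so $\omega_3>E_0+1$. Since $1/m(\omega)=\omega+O(1)$ on $[E_0+1,\infty)$, \eqref{limit} now gives
\[
 \omega_3+O(1)=\frac1{m(\omega_3)}\sim\frac{\gamma^2}{\mu_*}\sim\frac{C_{12}}{\gamma^2}.
\]
This proves part~2.

\subsection{Asymptotics at the $\omega_2$-$\omega_3$ bifurcation}

Completing the square gives
\begin{equation}\label{square}
 \frac1{m(\omega)}=C_{23}+\frac{(\omega-C'_{23})^2}{\omega-E_0}\qquad(\omega>E_0).
\end{equation}
Using in turn \eqref{square}, \eqref{bounds}, the maximality of $\mu^*$, and \eqref{limit}, we obtain
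\[
 \boxed{\ C_{23}\le\frac1{m(\omega_{23})}\le\frac{\gamma^2}{\mu^*}\le\frac{\gamma^2}{\mu_-(C'_{23})}\longrightarrow C_{23}.\ }
\]
Thus $\gamma^2/\mu^*\to C_{23}$, and \eqref{square} forces $\omega_{23}\to C'_{23}$.

Now take $\omega=\omega_1(\mu^*)$, so that $\mu_+(\omega)=\mu^*$. By \eqref{bounds}, $\rho\sigma^3\le27\gamma^2\mu^*\to0$. Hence $\sigma\to0$ and $\omega\to E_0$. Since $\mu^*/\gamma^2$ has a positive limit, the second expression in \eqref{mupm} forces $P_+\to\frac13$. The first expression then gives
\[
 \sigma^3\sim\frac{27\gamma^2\mu^*}{E_0+4}\sim\frac{27\gamma^4}{(E_0+4)\,C_{23}}.
\]
As $\omega-E_0=\sigma+O(\gamma^2)$, this is the last assertion of part~3, and Theorem~\ref{thm} is proved.\qed

\section{Discussion of the two proofs}\label{sec:discussion}

In \cite{SV}, the bound of three transition frequencies rests on two separate convexity arguments for implicitly defined functions, one on each side of $P=\frac23$. One of them requires small parameters, asymptotic estimates of a second derivative, and an analysis of the change of topology of an auxiliary curve. Identity~\eqref{key} replaces all of these steps. It compares both critical points with the same decreasing function $N$, so the two cases reduce to $\frac23<\frac57<1$. The three monotone arcs then give the existence, order, and continuity of the transition frequencies together with their number.

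The cusp at $B_{12}$ found in \cite[\S3.2]{SV} is visible in the same formulas. Fix~$\gamma$. By \eqref{key}, the slopes of $\mu_+$ and $\mu_-$ tend to the same positive limit at $\omega_{12}$. By \eqref{mupm},
\[
 \mu_+-\mu_-=\frac{\rho\sigma^3}{27\gamma^2}\,(1-3\alpha)^{3/2},
\]
and $1-3\alpha$ has a simple zero at $\omega_{12}$. Since $\mu_+(\omega_2)-\mu_+(\omega_1)=(\mu_+-\mu_-)(\omega_2)$, it follows that $\omega_2-\omega_1\sim C(\mu-\mu_*)^{3/2}$ as $\mu\downarrow\mu_*$, with $C>0$.

The linear stability of the harmonic solutions is the subject of a separate theorem in \cite[\S4]{SV}, which is neither used nor treated here.

\end{document}
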